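\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathrm G}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A sum of squares proof of toroidal Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67}
\keywords{Howe duality, toroidal Lie algebra, harmonic polynomial}

\begin{document}

\begin{abstract}
We give a short proof of the Howe dualities of Chen, Huang and Tan for the classical toroidal Lie algebras over an irrational quantum torus. One identity between norms determines all joint highest weight vectors for the three dual pairs at once.
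\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary and uniform proof of toroidal Howe duality. Let $\C_q$ be a quantum torus with $q$ not a root of unity. The bosonic Fock spaces of Feingold and Frenkel \cite{FF} carry commuting actions of the pairs
\begin{equation}\label{pairs}
(\G,\g)=(\mathrm{GL}_n,\widehat{\mathfrak{gl}}_m(\C_q)),\qquad
(\mathrm O_n,\widehat{\mathfrak{sp}}_{2m}(\C_q)),\qquad
(\mathrm{Sp}_{2n},\widehat{\mathfrak{so}}_m(\C_q));
\end{equation}
see \cite{CG,CHT}. Chen, Huang and Tan \cite[Theorem 4.3]{CHT} showed that these are Howe dual pairs and that every irreducible regular $\G$-module occurs, and they found the highest weight of its partner.

Their proof has two halves, as do the proofs of the analogous dualities for infinite rank affine algebras \cite{KR,W}. Irreducibility comes, following Howe \cite{H1}, from the first fundamental theorem of invariant theory for each of the three groups and from the double commutant theorem. The highest weights then come from checking that certain products of determinants are highest weight vectors, which takes fourteen lemmas in \cite{CHT}.

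We replace both halves by one identity. The Fock space is a ring of polynomials in the entries of one or two matrices, and every $\G$-highest weight vector $f$ in it satisfies
\[
\sum_{\alpha,\beta}\|\Delta_{\alpha\beta}f\|^2=2\sum_{k<l}\|X_{kl}f\|^2+\langle\Theta f,f\rangle .
\]
Here the $\Delta_{\alpha\beta}$ are Laplacians, the $X_{kl}$ are infinitesimal row operations, and $\Theta$ is diagonal on monomials (see Lemma \ref{squares}). Read from right to left, the identity shows that the expected products of minors are harmonic, without applying a Laplacian to a determinant. Read from left to right, it shows that there are no other joint highest weight vectors, and irreducibility follows by taking orthogonal complements. We use no fundamental theorem of invariant theory, no double commutant theorem and no previously known duality. From representation theory we need only complete reducibility and the classification of irreducible $\G$-modules, which already enter the statement.

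Several ingredients are borrowed, and are reproved here. The Vandermonde argument in Lemma \ref{modes}(ii) is that of \cite[Lemma 5.2]{CHT}; see \cite{CLTW} for the fermionic duality. Lemma \ref{gauss} is classical (cf.\ \cite{H2}), and the products of minors appear in \cite{KV,H2,W,CHT}. The closest earlier approaches are those of Kashiwara and Vergne \cite{KV} and of Rowe, Repka and Carvalho \cite{RRC} (see the account in \cite{N}). They treat finite rank dual pairs through joint extremal vectors that are also extremal for general linear groups. The operator $\sum\Delta_{\alpha\beta}^*\Delta_{\alpha\beta}$ is familiar from the relation between the Casimir elements of a dual pair, and its tensor analogue is used in \cite{BGH} to single out traceless tensors. Our contribution is to write it as a sum of squares on $\G$-highest weight vectors and to derive the whole duality from this.

Section 2 fixes notation for the highest weight modules. Section 3 describes the Fock space and states the theorem, and Section 4 contains the proof.

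Throughout, $m,n$ are positive integers, $q\in\C^\times$ is not a root of unity, and $q^{1/2}$ is a fixed square root. Either $\bm Z=\Z+\frac12$ and $\epsilon=0$, or $\bm Z=\Z$ and $\epsilon=\frac12$. The three cases in \eqref{pairs} are called (GL), (O) and (Sp). As in \cite{CHT}, we take $\bm Z=\Z+\frac12$ in case (Sp).

\section{Highest weight modules}

\subsection{Classical groups}
In the cases (GL), (O), (Sp) respectively, put
\[
d=n,\ n,\ 2n\qquad\text{and}\qquad \kappa=0,\ 1,\ -1 .
\]
For $1\le k\le d$ put $k'=d+1-k$, and let $\sigma_k=1$ if $k\le n$ and $\sigma_k=-1$ if $k>n$. We realize $\mathrm O_n$ and $\mathrm{Sp}_{2n}$ as the isometry groups of the form $\sum_k\sigma_k\xi^k\zeta^{k'}$ on $\C^d$. The Lie algebra of $\G$ is spanned by the $E_{kl}$ in case (GL), and by the $E_{kl}-\sigma_k\sigma_lE_{l'k'}$ otherwise. The elements with $k=l$ span a Cartan subalgebra, and those with $k<l$ span the nilradical $\n$ of a Borel subalgebra.

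Let $\mathcal P(d)$ be the set of partitions with at most $d$ parts, padded with zeros, and let $\mu^t$ be the transpose of $\mu$. Set
\begin{gather*}
\R(\mathrm{GL}_n)=\{\mu\in\Z^n\mid\mu_1\ge\dots\ge\mu_n\},\\
\R(\mathrm O_n)=\{\mu\in\mathcal P(n)\mid \mu^t_1+\mu^t_2\le n\},\qquad
\R(\mathrm{Sp}_{2n})=\mathcal P(n).
\end{gather*}
An element $\mu\in\R(\mathrm{GL}_n)$ gives two partitions, $\mu_k^+=\max(\mu_k,0)$ and $\mu_k^-=\max(-\mu_{k'},0)$. The set $\R(\mathrm O_n)$ consists of the partitions with $\mu_1^t\le n/2$ and, for each $\mu$ with $\mu^t_1<n/2$, the partition $\tilde\mu$ obtained by lengthening its first column to $n-\mu_1^t$. Let $\tau\in\mathrm O_n$ exchange the two middle basis vectors if $n$ is even, and negate the middle one if $n$ is odd.

Let $W$ be a locally regular $\G$-module, that is, a sum of finite dimensional regular ones. For $\mu\in\R(\G)$, let $W^\mu$ be the space of vectors of weight $\mu$ killed by $\n$, with one modification. For $\G=\mathrm O_n$ and $\mu_1^t<n/2$, we split this space into the $+1$ and $-1$ eigenspaces of $\tau$, and call these $W^\mu$ and $W^{\tilde\mu}$. The classification by highest weights \cite{GW} says that the irreducible regular $\G$-modules can be labelled $L_\G(\mu)$, $\mu\in\R(\G)$, so that, naturally in $W$,
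\begin{equation}\label{isotypic}
\mathrm{Hom}_\G(L_\G(\mu),W)\cong W^\mu,\qquad
W\cong\bigoplus_{\mu\in\R(\G)}L_\G(\mu)\otimes W^\mu .
\end{equation}

\subsection{Toroidal Lie algebras}
The algebra $\C_q$ is generated by $t_0^{\pm1},t_1^{\pm1}$ with $t_1t_0=qt_0t_1$. It has an anti-involution with $\bar t_0=t_0$ and $\bar t_1=t_1^{-1}$. Let $1\le i,j\le m$ and $t=t_0^at_1^b$, where $a,b\in\Z$. The Lie algebras $\mathfrak{gl}_m(\C_q)$, $\mathfrak{so}_m(\C_q)$ and $\mathfrak{sp}_{2m}(\C_q)$ are spanned, respectively, by the matrices
\begin{gather*}
E_{ij}(a,b)=E_{ij}t;\qquad e_{ij}(a,b)=E_{ij}t-E_{m+1-j,m+1-i}\bar t;\\
f_{ij}(a,b)=E_{ij}t-E_{m+j,m+i}\bar t,\qquad g_{ij}(a,b)=E_{i,m+j}t+E_{j,m+i}\bar t,\\
h_{ij}(a,b)=-E_{m+i,j}t-E_{m+j,i}\bar t .
\end{gather*}
The algebra $\g$ is obtained by adjoining a central element $\bm c$, with
\[
[A,B]=AB-BA+\gamma\,a\,\mathrm{tr}_0(AB)\,\bm c\qquad(A\text{ of degree $a$ in }t_0).
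\]
Here $\mathrm{tr}_0$ is the constant term of the trace, and $\gamma=\frac12$ for $\mathfrak{sp}_{2m}$ and $\gamma=1$ otherwise.

Let $H_i(b)$ denote $E_{ii}(0,b)$, $e_{ii}(0,b)$ or $f_{ii}(0,b)$. Let $\mathfrak h$ be the span of the $H_i(0)$, and let $\ve_i\in\mathfrak h^*$ be the $i$-th diagonal entry. Thus $\ve_{m+1-i}=-\ve_i$ for $\mathfrak{so}_m$. We grade $\g$ by giving $E_{ij}(a,b)$, $e_{ij}(a,b)$ and $f_{ij}(a,b)$ the degree $(\ve_i-\ve_j,a)$, and giving $g_{ij}(a,b)$ and $h_{ij}(a,b)$ the degrees $(\ve_i+\ve_j,a)$ and $(-\ve_i-\ve_j,a)$.

The simple roots are the $\ve_i-\ve_{i+1}$ for $1\le i<m$. For $\mathfrak{sp}_{2m}$ there is one more, namely $2\ve_m$ if $\bm Z=\Z+\frac12$ and $-2\ve_1$ if $\bm Z=\Z$. Order $\mathfrak h^*\times\frac12\Z$ by declaring $(\xi,a)\succ0$ if $a>0$, or if $a=0$ and $\xi$ is a nonempty sum of simple roots. Then $\g=\g_+\oplus\g_0\oplus\g_-$, where $\g_0$ is spanned by $\bm c$ and the $H_i(b)$.

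For $\eta\in\g_0^*$, let $L_{\g,\bm Z}(\eta)$ be the quotient of the Verma module of highest weight $\eta$ by its maximal proper graded submodule. If an irreducible $\g$-module is graded and has a nonzero homogeneous vector of weight $\eta$ killed by $\g_+$, then it is isomorphic to $L_{\g,\bm Z}(\eta)$.

\section{Howe dual pairs on the oscillator modules}

\subsection{The oscillator module}
Consider the Weyl algebra on the generators $\psi_i^k(r)$, $\bar\psi_i^k(r)$, where $1\le i\le m$, $1\le k\le n$ and $r\in\bm Z$. The only nonzero commutators between generators are given by $[\bar\psi_i^k(r),\psi_i^k(-r)]=1$. Its Fock module $\F=\F_{mn}(\bm Z)$ is the polynomial ring in the $\psi_i^k(r)$ with $r\le0$ and the $\bar\psi_i^k(r)$ with $r<0$. The other generators act by
\begin{equation}\label{derivatives}
\bar\psi_i^k(r)=\partial/\partial\psi_i^k(-r)\quad(r\ge0),\qquad
\psi_i^k(r)=-\partial/\partial\bar\psi_i^k(-r)\quad(r>0).
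\end{equation}
The normally ordered product ${:}\xi(s)\zeta(r){:}$ is $\xi(s)\zeta(r)$ if $r>0$, is $\zeta(r)\xi(s)$ if $r<0$, and is their average if $r=0$. Form the column vectors
\[
u_i(r)=(\psi_i^1(r),\dots,\psi_i^n(r))^t,\quad
\bar u_i(r)=(\bar\psi_i^n(r),\dots,\bar\psi_i^1(r))^t,\quad
w_i(r)=\begin{pmatrix}u_i(r)\\-\bar u_{m+1-i}(r)\end{pmatrix}.
\]
For two such vectors of length $d$, put $(\xi,\zeta)=\sum_k\sigma_k\,{:}\xi^k\zeta^{k'}{:}$. The algebra $\g$ acts on $\F$ by $\bm c\mapsto-n$ and
\begin{equation}\label{action}
\begin{aligned}
E_{ij}(a,b),\ f_{ij}(a,b)&\mapsto\textstyle\sum_{r\in\bm Z}q^{-br}\,(u_i(a-r),\bar u_j(r))-n\delta_{ij}\delta_{a,0}\,\omega(b),\\
g_{ij}(a,b)&\mapsto\textstyle\sum_{r\in\bm Z}q^{-br}\,(u_i(a-r),u_j(r)),\\
h_{ij}(a,b)&\mapsto\textstyle\sum_{r\in\bm Z}q^{-br}\,(\bar u_i(a-r),\bar u_j(r)),\\
e_{ij}(a,b)&\mapsto\textstyle-\sum_{r\in\bm Z}q^{-br}\,(w_i(a-r),w_{m+1-j}(r))-2n\delta_{ij}\delta_{a,0}\,\omega(b).
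\end{aligned}
\end{equation}
Here $\omega(0)=0$. For $b\neq0$, we have $\omega(b)=\frac{1+q^b}{2(1-q^b)}$ if $\bm Z=\Z$ and $\omega(b)=\frac{q^{b/2}}{1-q^b}$ otherwise. We call the pairings occurring in \eqref{action} the \emph{modes}.

To describe the action of $\G$, arrange the variables in two matrices $\Phi$ and $\bar\Phi$ with columns numbered $1,2,\dots$:
\begin{align*}
&u_i(-r)\ \text{is column number }(r-\tfrac12+\epsilon)m+i\text{ of }\Phi&&(r\ge0),\\
&\bar u_i(r)\ \text{is column number }(-r+\tfrac12-\epsilon)m-i+1\text{ of }\bar\Phi&&(r<0).
\end{align*}
Define matrices $x=(x_\alpha^k)$ and $y=(y_\alpha^k)$, with rows $1\le k\le d$ and columns $\alpha\ge1$, as follows.
\begin{itemize}
\item In case (GL), $x=\Phi$ and $y=\bar\Phi$.
\item In case (O), $x=y$ consists of the first $m$ columns of $\Phi$, then the first $m$ of $\bar\Phi$, then the next $m$ of $\Phi$, and so on.
\item In case (Sp), $x=y=\binom{\Phi}{-\bar\Phi}$. Its columns are the $w_i(-r)$ with $r>0$.
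\end{itemize}
In each case $\F=\C[x,y]$. The group $\G$ acts by ring automorphisms. The entries of each column of $x$ transform as the standard basis of $\C^d$, and in case (GL) the entries $y_\alpha^{1'},\dots,y_\alpha^{n'}$ transform as the dual basis. This is the action of \cite[\S4.3]{CHT}, including the central twist made there for $\mathrm{GL}_n$ when $\bm Z=\Z$. For $\mathrm{Sp}_{2n}$ we have listed the last $n$ basis vectors in reverse order.

\subsection{The main theorem}
Put $S_{i,\ell}(b)=\sum q^{-br}$, summed over those $r$ for which $u_i(-r)$ is among the first $\ell$ columns of $\Phi$. Put $\bar S_{i,\ell}(b)=\sum q^{-br}$, summed over those $r$ for which $\bar u_i(r)$ is among the first $\ell$ columns of $\bar\Phi$. In case (O), let $\bar\ell_1$ and $\bar\ell_2$ count the columns among the first $\ell$ of $x$ that come from $\Phi$ and from $\bar\Phi$. For $\mu\in\R(\G)$, the weight $\eta_\mu\in\g_0^*$ has $\eta_\mu(\bm c)=-n$, and its value on $H_i(b)$ is
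\begin{align*}
&\sum_{\ell=1}^n\Big((\mu^+_\ell-\mu^+_{\ell+1})S_{i,\ell}(b)-(\mu^-_\ell-\mu^-_{\ell+1})\bar S_{i,\ell}(b)\Big)+\epsilon n-n\omega(b)&&\text{in case (GL)},\\
&\sum_{\ell=1}^n(\mu_\ell-\mu_{\ell+1})\big(S_{i,\bar\ell_1}(b)-\bar S_{i,\bar\ell_2}(b)\big)+\epsilon n-n\omega(b)&&\text{in case (O)},\\
&\sum_{\ell=1}^n(\mu_\ell-\mu_{\ell+1})\big(S_{i,\ell}(b)-S_{m+1-i,\ell}(-b)\big)-2n\omega(b)&&\text{in case (Sp)}.
\end{align*}
These are the weights $\eta_{\bm\mu,\bm Z}$ of \cite[\S4.2]{CHT}.

\begin{thm}[Chen--Huang--Tan]\label{main}
Let $(\G,\g)$ be one of the pairs \eqref{pairs}, with $\bm Z=\Z+\frac12$ in case {\rm(Sp)}. Then $(\G,\g)$ is a Howe dual pair on $\F$: the two actions commute, and the $\g$-modules $\mathrm{Hom}_\G(L_\G(\mu),\F)$, $\mu\in\R(\G)$, are irreducible and pairwise non-isomorphic. Moreover,
\[
\F\cong\bigoplus_{\mu\in\R(\G)}L_\G(\mu)\otimes L_{\g,\bm Z}(\eta_\mu).
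\]
\end{thm}

\begin{rem}
The module structure \eqref{action} is part of the data of the theorem (cf.\ \cite{CG}), but we have corrected two constants in the arXiv version of \cite{CHT}, which has $-\omega$ in place of $\omega$ and has $\gamma=\frac12$ throughout. The constants are forced by Wick's formula. In a commutator, the single contractions reproduce the matrix commutator. For $[E_{ij}(a,b),E_{ji}(-a,c)]$ with $a>0$, the double contractions give
\[
-nq^{-ab}\sum_{r\in\bm Z,\ 0\le r\le a}q^{(b+c)r}
=-n(q^{-ab}-q^{ac})\,\omega(b+c)-naq^{-ab}\delta_{b+c,0},
\]
where the terms $r=0,a$ are halved. This is the scalar that \eqref{action} requires. The same sum governs $[f,f]$ and $[g,h]$, and $\widehat{\mathfrak{so}}_m(\C_q)$ acts by restriction from $\widehat{\mathfrak{gl}}_m(\C_q)$. The corrections change the operators and the weights by the same scalars, so they do not affect Section 4.

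There is also a correction of labels. For odd $n$ and $\mu_1^t<n/2$, the element $-I$ acts on our $L_{\mathrm O_n}(\mu)$ by $(-1)^{|\mu|}$, whereas \cite[\S3.1]{CHT} lets it act trivially. With the latter labels, $L_{\mathrm O_n}(\mu)$ and $L_{\mathrm O_n}(\tilde\mu)$ must be exchanged in the decomposition when $|\mu|$ is odd.
\end{rem}

\section{Proof of Theorem \ref{main}}

Give $\F$ the usual positive definite Hermitian form, in which distinct monomials are orthogonal and multiplication by a variable is adjoint to differentiation in it. We use the operators
\begin{gather*}
X_{kl}=\sum_\alpha x_\alpha^k\frac{\partial}{\partial x_\alpha^l},\qquad
P_{\alpha\beta}=\sum_k x_\alpha^k\frac{\partial}{\partial x_\beta^k},\\
\Delta_{\alpha\beta}=\sum_k\sigma_k\frac{\partial^2}{\partial x_\alpha^k\,\partial y_\beta^{k'}},\qquad
\Delta_{\alpha\beta}^*=\sum_k\sigma_kx_\alpha^ky_\beta^{k'},
\end{gather*}
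and the analogues $Y_{kl}$, $Q_{\alpha\beta}$ of $X_{kl}$, $P_{\alpha\beta}$ for the matrix $y$. Taking the adjoint of $X$, $Y$, $P$ or $Q$ exchanges its two indices. In all three cases, the spanning elements of the Lie algebra of $\G$ act as
\begin{equation}\label{lieG}
X_{kl}-\sigma_k\sigma_lY_{l'k'} .
\end{equation}
By the \emph{raising operators} we mean all the $\Delta_{\alpha\beta}$, together with the $P_{\alpha\beta}$ and $Q_{\alpha\beta}$ for $\alpha<\beta$.

\subsection{The modes}
Give $\psi_i^k(r)$ the degree $(\ve_i,r)$ and $\bar\psi_i^k(r)$ the degree $(-\ve_i,r)$. Then every mode in \eqref{action} has the degree of the element of $\g$ to which it belongs, so $\F$ is a graded $\g$-module.

\begin{lem}\label{modes}
{\rm(i)} Up to signs, and additive constants in degree zero, the modes are exactly the operators $P_{\alpha\beta}$, $Q_{\alpha\beta}$, $\Delta_{\alpha\beta}$, $\Delta^*_{\alpha\beta}$. Those of positive degree are the raising operators.

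{\rm(ii)} On any finite subset of $\F$, each of these operators agrees with some element of $\g$.
\end{lem}

\begin{proof}
(i) By \eqref{derivatives}, each vector paired in \eqref{action} is either a column $z$ of $x$ or $y$, or, up to sign, the gradient $(\sigma_k\,\partial/\partial z^{k'})_k$ in such a column. In cases (O) and (Sp), any two of these vectors get paired. In case (GL), the columns of $x$ and gradients in $y$ get paired with the columns of $y$ and gradients in $x$. This gives the stated list.

From one column of $x$ or $y$ to the next, either the second component of the degree drops, or it is unchanged and the first drops by a simple root. So the degrees of the columns strictly decrease. Also $\deg x_1+\deg y_1\prec0$: its second component is negative, except in case (O) with $\bm Z=\Z$, where the sum is $(2\ve_1,0)$. Hence $\deg x_\alpha+\deg y_\beta\prec0$ for all $\alpha,\beta$, and the second assertion follows.

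(ii) Fix a line of \eqref{action} and $i,j,a$. Only finitely many $r$ contribute on the given subset. The numbers $q^{-r}$ are distinct, so we can let $b$ vary and solve a Vandermonde system for each mode. Constants are supplied by $\bm c$.
\end{proof}

The operators in (i) are contractions of $\G$-invariant tensors, so $\g$ commutes with $\G$. Moreover, the $\g$-submodules of $\F$ are exactly the subspaces stable under these operators, and every $\g$-homomorphism $\varphi$ between submodules commutes with them (apply (ii) to $\{f,\varphi(f)\}$).

\subsection{Joint highest weight vectors}
Define an operator $\Theta$ on $\F$ as follows. It multiplies a monomial of degree $\lambda_k$ in row $k$ of $x$, and of degree $\nu_k$ in row $k$ of $y$, by
\begin{equation}\label{theta}
\sum_{k=1}^d\lambda_k\nu_{k'}\quad\text{in case (GL)},\qquad
\sum_{k=1}^d\lambda_{\max(k,k')}\big(\lambda_{\min(k,k')}-\kappa\big)\quad\text{otherwise}.
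\end{equation}

\begin{lem}\label{squares}
If $f\in\F$ and $\n f=0$, then
\[
\sum_{\alpha,\beta}\|\Delta_{\alpha\beta}f\|^2=2\sum_{k<l}\|X_{kl}f\|^2+\langle\Theta f,f\rangle .
\]
\end{lem}

\begin{proof}
We have $\sum_{\alpha,\beta}\Delta_{\alpha\beta}^*\Delta_{\alpha\beta}=\sum_{k,l}T_{kl}$, where
\[
T_{kl}=\sigma_k\sigma_l\sum_{\alpha,\beta}x_\alpha^ky_\beta^{k'}\frac{\partial^2}{\partial x_\alpha^l\,\partial y_\beta^{l'}}
=\sigma_k\sigma_lY_{k'l'}X_{kl}-\kappa\,\delta_{l,k'}X_{ll}.
\]
The last term comes from moving $\partial/\partial y_\beta^{l'}$ past $x_\alpha^k$. It occurs only if $x=y$ and $l=k'$, and then $\sigma_k\sigma_l=\kappa$. For $k<l$, the hypothesis and \eqref{lieG} give $\sigma_k\sigma_lY_{l'k'}f=X_{kl}f$, so
\[
\langle T_{kl}f,f\rangle=\|X_{kl}f\|^2-\kappa\,\delta_{l,k'}\langle X_{ll}f,f\rangle .
\]
This number is real and $T_{lk}=T_{kl}^*$, so it also equals $\langle T_{lk}f,f\rangle$. Now sum over all $k,l$. Apart from the squares, we obtain the terms of
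\[
\sum_kY_{k'k'}X_{kk}-\kappa\sum_{k=k'}X_{kk}-2\kappa\sum_{k<k'}X_{k'k'}=\Theta.\qedhere
\]
\end{proof}

Let $A_\ell(x)$ be the upper left $\ell\times\ell$ minor of $x$, with $A_0=1$. For $\lambda\in\mathcal P(d)$ put
\[
D_\lambda(x)=\prod_{\ell=1}^dA_\ell(x)^{\lambda_\ell-\lambda_{\ell+1}} .
\]
This polynomial has degree $\lambda_k$ in row $k$ and degree $\lambda_\alpha$ in column $\alpha$.

\begin{lem}\label{gauss}
The $D_\lambda(x)$ form a basis of the space of polynomials in $x$ killed by all $X_{kl}$ with $k<l$ and all $P_{\alpha\beta}$ with $\alpha<\beta$.
\end{lem}

\begin{proof}
These are the polynomials that do not change when a multiple of a row or column is added to a later one. They include the $D_\lambda(x)$, and their space is graded by the row degrees. Let $f\ne0$ lie in it and have row degrees $\lambda$. Then $\lambda$ is a partition, since
\[
0\le\|X_{k+1,k}f\|^2=\langle[X_{k,k+1},X_{k+1,k}]f,f\rangle=(\lambda_k-\lambda_{k+1})\|f\|^2 .
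\]
On diagonal matrices, $f$ equals $c\prod_k(x_k^k)^{\lambda_k}=cD_\lambda(x)$ for some $c\in\C$. Gaussian elimination makes a generic matrix diagonal by the operations above, so $f=cD_\lambda(x)$.
\end{proof}

For $\mu\in\R(\G)$, put $v_\mu=D_{\mu^+}(x)D_{\mu^-}(y)$ in case (GL) and $v_\mu=D_\mu(x)$ otherwise.

\begin{prp}\label{unique}
The vectors of $\F^\mu$ killed by all raising operators are exactly the multiples of $v_\mu$.
\end{prp}

\begin{proof}
By a \emph{product of minors} we mean $D_\lambda(x)D_\nu(y)$ in case (GL) and $D_\lambda(x)$ otherwise, where $\lambda,\nu\in\mathcal P(d)$. Each is an eigenvector of $\Theta$. The summands in \eqref{theta} are always nonnegative in cases (GL) and (Sp). In case (O) they are nonnegative provided that
\begin{equation}\label{dominant}
\lambda_k\ge\lambda_{k'}\quad\text{for all }k<k',
\end{equation}
which holds for partitions. So $\Theta$ kills a product of minors if and only if
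\begin{itemize}
\item in case (GL), $\lambda_k\nu_{k'}=0$ for all $k$;
\item in case (O), no $k$ has $\lambda_k\ge2$ and $\lambda_{k'}\ge1$, that is, $\lambda_1^t+\lambda_2^t\le n$;
\item in case (Sp), $\lambda_k=0$ for all $k>n$.
\end{itemize}
Thus the products of minors killed by $\Theta$ are precisely the $v_\mu$ with $\mu\in\R(\G)$.

By Lemma \ref{gauss}, $v_\mu$ is killed by $X_{kl},Y_{kl}$ for $k<l$ and by $P_{\alpha\beta},Q_{\alpha\beta}$ for $\alpha<\beta$. Hence $\n v_\mu=0$, and Lemma \ref{squares} gives $\Delta_{\alpha\beta}v_\mu=0$. Its weight is read off from \eqref{lieG} with $k=l$, and this shows $v_\mu\in\F^\mu$. In case (O) we also use the following two facts. If $p=\mu_1^t<n/2$, then $v_{\tilde\mu}=v_\mu A_{n-p}/A_p$ has the same weight as $v_\mu$. The reflection $\tau$ fixes $A_\ell$ for $\ell<n/2$ and negates it for $\ell>n/2$.

Conversely, let $f\in\F^\mu$ be killed by the raising operators. In case (O), every monomial of $f$ satisfies \eqref{dominant}, because the differences $\lambda_k-\lambda_{k'}$ are the coordinates of the weight of $f$, and these are nonnegative. So in all cases $\Theta$ is nonnegative on the monomials of $f$. The left side in Lemma \ref{squares} vanishes, and therefore
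\[
\Theta f=0,\qquad X_{kl}f=0\quad(k<l).
\]
By \eqref{lieG}, also $Y_{kl}f=0$ for $k<l$. Lemma \ref{gauss}, applied in case (GL) to both factors of $\C[x]\otimes\C[y]$, shows that $f$ is a linear combination of products of minors. Since $\Theta f=0$, only the $v_\rho$ with $\rho\in\R(\G)$ occur. Since $v_\rho\in\F^\rho$ and the sum of the $\F^\rho$ is direct, only $v_\mu$ occurs.
\end{proof}

\subsection{Completion of the proof}
By \eqref{isotypic}, it remains to show that the $\g$-modules $\F^\mu$ are irreducible and pairwise non-isomorphic, and to find their highest weights.

\smallskip
\emph{Irreducibility.} Give the variables in column $\alpha$ of $x$ and $y$ the height $\alpha$. This grades $\F$ by mutually orthogonal finite dimensional subspaces, and the raising operators decrease the height. Every $\g$-submodule is graded by height, since it is stable under the $P_{\alpha\alpha}$ and $Q_{\alpha\alpha}$.

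Let $U\subset\F^\mu$ be a nonzero submodule. A nonzero vector of least height in $U$ is killed by the raising operators, so $v_\mu\in U$ by Proposition \ref{unique}. The list in Lemma \ref{modes}(i) is closed under adjoints, so the orthogonal complement of $U$ in $\F^\mu$ is also a submodule. It does not contain $v_\mu$, hence it is zero. Comparing each height gives $U=\F^\mu$.

\smallskip
\emph{Distinctness.} An isomorphism $\F^\mu\to\F^\rho$ commutes with the operators of Lemma \ref{modes}. By Proposition \ref{unique} it sends $v_\mu$ to a nonzero multiple of $v_\rho$, and it preserves the eigenvalues of $P_{\alpha\alpha}$ and $Q_{\alpha\alpha}$. On $v_\mu$ these are $\mu_\alpha^+$ and $\mu_\alpha^-$ in case (GL), and $\mu_\alpha$ otherwise. Hence $\mu=\rho$.

\smallskip
\emph{Highest weights.} The vector $v_\mu$ is homogeneous, and $\g_+v_\mu=0$ by Lemma \ref{modes}(i) and Proposition \ref{unique}. By \eqref{derivatives} and \eqref{action}, $H_i(b)$ acts as a constant plus a derivation. In cases (GL) and (O), the constant is $\epsilon n-n\omega(b)$, and the derivation multiplies the columns $u_i(-r)$ by $q^{-br}$ and the columns $\bar u_i(r)$ by $-q^{-br}$. In case (Sp), the constant is $-2n\omega(b)$, and the derivation multiplies the column $w_j(-r)$ by $\delta_{ij}q^{-br}-\delta_{m+1-i,j}q^{br}$. All other columns are killed.

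The minor $A_\ell$ is linear in each of its columns. So the derivation multiplies
\begin{itemize}
\item $A_\ell(x)$ by $S_{i,\ell}(b)$ and $A_\ell(y)$ by $-\bar S_{i,\ell}(b)$ in case (GL);
\item $A_\ell(x)$ by $S_{i,\bar\ell_1}(b)-\bar S_{i,\bar\ell_2}(b)$ in case (O);
\item $A_\ell(x)$ by $S_{i,\ell}(b)-S_{m+1-i,\ell}(-b)$ in case (Sp).
\end{itemize}
Adding over the factors of $v_\mu$ shows that it has weight $\eta_\mu$. Thus $\F^\mu\cong L_{\g,\bm Z}(\eta_\mu)$, and Theorem \ref{main} is proved.\qed

\end{document}
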